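\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Op}{O_{\prec}}
\newcommand{\opnorm}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GOE}{GOE}
\DeclareMathOperator{\Rem}{Rem}

\begin{document}

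\title{A Short Proof that Simulated Annealing Samples the\\
High-Temperature Sherrington--Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Du, Huang, Mohanty, and Rajaraman that simulated annealing samples the Sherrington--Kirkpatrick model at every $\beta<1$ with any inverse polynomial error. A Gaussian interpolation, a one-site variance inequality, and random pinning replace approximate message passing, sharp overlap concentration, and mixing under large fields.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W\sim\GOE(N)$ be a symmetric matrix whose entries on and above the diagonal are independent centered Gaussians, of variance $2/N$ and $1/N$ respectively. The Sherrington--Kirkpatrick (SK) model at inverse temperature $\beta$ is the measure
\[
  \mu_{\beta W}(\sigma)\propto\exp\Big(\frac\beta2\,\sigma^\top W\sigma\Big),\qquad\sigma\in\{\pm1\}^N .
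\]
A step of the Glauber dynamics resamples a uniformly random spin given all the others. \emph{Simulated annealing with gap $c/N$} starts from a uniform configuration and runs the Glauber dynamics at each of the inverse temperatures $\beta_j=\min(\beta,jc/N)$, $j=1,2,\dots$, ending with $\beta$.

We give a new proof of the main theorem of Du, Huang, Mohanty, and Rajaraman.

\begin{theorem}[{\cite{DHMR26}}]\label{th:main}
Fix $0\le\beta<1$ and $a,c>0$. Let $\widehat\mu$ be the output law of simulated annealing with gap $c/N$ and $O_{a,\beta,c}(N\log N)$ Glauber steps per temperature. Then $\dtv(\widehat\mu,\mu_{\beta W})\le N^{-a}$ with probability at least $1-N^{-a}$ over $W$.
\end{theorem}

As in \cite{DHMR26}, this follows from a weak Poincar\'e inequality. The Dirichlet form of a measure $\pi$ on $\{\pm1\}^N$ is $\mathcal E(f,f)=\frac1N\sum_i\E_\pi\Var_\pi[f\mid\sigma_{-i}]$.

\begin{theorem}\label{th:wpi}
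For each $0<\beta<1$ there is a constant $C_\beta$ with the following property. Let $a>0$, $N\ge N_0(a,\beta)$, and $\beta'\in[0,\beta]$. With probability at least $1-N^{-a}$, the measure $\mu_{\beta'W}$ satisfies
\[
  \Var[f]\le C_\beta N\,\mathcal E(f,f)+N^{-a}\|f\|_\infty^2\qquad\text{for all }f .
\]
\end{theorem}

The only result about spin systems that we import is the Eldan--Koehler--Zeitouni inequality (Theorem~\ref{th:ekz}), which we apply to interactions of norm at most $1/4$. The other tools are textbook Gaussian analysis and It\^o calculus.

\subsection{Technical overview}

We decompose the Gibbs measure by revealing the spins of a sample in random order. After planting, every measure we meet belongs to the following family. From now on $\beta\in(0,1)$ is fixed, since Theorem~\ref{th:main} is trivial for $\beta=0$.

\begin{definition}[Planted model]\label{def:planted}
Let $0\le n\le N$, $0\le s\le\beta^2/N$, and $0\le t\le1-ns$. Draw $x$ uniformly from $\{\pm1\}^n$, $G\sim\sqrt n\GOE(n)$, and $g\sim\mathcal N(0,\Id)$ independently. The \emph{planted model with parameters $(n,s,t)$} is the random measure $\mu(\sigma)=e^{H(\sigma)}/Z$ on $\{\pm1\}^n$, where
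\[
  H(\sigma)=\tfrac12\sigma^\top J\sigma+y\cdot\sigma,\qquad J=s\,xx^\top+\sqrt s\,G,\qquad y=tx+\sqrt t\,g .
\]
\end{definition}

Let $m$ and $\Sigma$ be the mean and covariance of $\mu$. Put $v_i=1-m_i^2$ and $V=\diag(v_i)$, and let $\Lambda=\Lambda(\mu)$ be the top eigenvalue of the correlation matrix $V^{-1/2}\Sigma V^{-1/2}$. Note that $\Lambda\ge\max(1,\opnorm\Sigma)$. A standard argument reduces Theorem~\ref{th:wpi} to the following bound.

\begin{theorem}\label{th:cov}
Fix $a,\delta,\eps>0$. Uniformly over planted models with $n\ge\delta N$, we have $\Lambda\le(1-\beta)^{-2}+\eps$ with probability $1-O(N^{-a})$.
\end{theorem}

Following \cite{DHMR26}, we show that the Thouless--Anderson--Palmer (TAP) Hessian
\begin{equation}\label{eq:K}
  K=V^{-1}-J+s(\Tr\Sigma)\,\Id-2s\,mm^\top
\end{equation}
nearly inverts $\Sigma$, and that it is bounded below. Each of these two steps is simplified by one observation.

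\parhead{Cumulants contract.}
The error in $\Sigma K\approx\Id$ is governed by the cumulant tensors of $\mu$. The $i$th slice of a cumulant essentially measures how the previous cumulant reacts to learning $x_i$. In mean square, this is at most its reaction to learning both $x_i$ and the $i$th row of $J$. But learning both amounts to observing the other spins in Gaussian noise for time $s$, and It\^o's isometry computes the effect exactly. Summing over $i$, we find that the squared Frobenius norm of a cumulant is at most $ns\le\beta^2$ times the same quantity in a smaller model, plus lower-order terms. This bounds the cumulants of all orders by $N^{1/2+o(1)}$ in a single induction, starting from a crude overlap estimate.

\parhead{Replicas stand in for the mean.}
If $V$ were independent of $J$, a lower bound on $K$ would follow from the Sudakov--Fernique inequality. To handle the dependence, we approximate $m$ by the average of a large constant number of samples from $\mu$. These samples are summation variables in a partition function, so they carry no dependence on $J$. One Gaussian interpolation then replaces both the Hamiltonian and the quadratic form $u^\top Ju$ by linear fields, and leaves a scalar computation.

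\subsection{Related work}

\parhead{Sampling from the SK model.}
Fast mixing of the Glauber dynamics was proved for $\beta<1/4$ in \cite{EKZ22}, and then for successively larger ranges up to slightly beyond $1/2$ \cite{AKV24,Wan26,BLO26}. For all $\beta<1$, algorithmic stochastic localization gives vanishing error in Wasserstein distance \cite{EMS22,Cel24} and in total variation \cite{LSS26}. A weak Poincar\'e inequality for $\beta<1/2$ appears in \cite{DLSS26}.

\parhead{Other proofs up to criticality.}
The closest work is \cite{DHMR26}. It uses three substantial inputs: an adaptation of Celentano's local convexity theorem, which rests on approximate message passing \cite{Cel24}; a uniform version of the optimal overlap concentration of \cite{EKJ17}; and the large-field mixing results of \cite{BER26}. It also differentiates the TAP equations three times to improve its cumulant bounds. We need none of these steps.

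Hou, Liu, and Yu \cite{HLY26} independently analyzed simulated annealing for $\beta<1$, also using message passing and \cite{BER26}. Their running time is a polynomial whose degree depends on the accuracy. OpenAI \cite{Ope26} proves a true spectral gap with probability $1-o(1)$, using uniform estimates on words in the disorder and the stability of all approximate TAP solutions. We do not recover that spectral gap.

\parhead{Covariance bounds.}
At zero field, \cite{EG24} bounds the expected norm of the covariance, and \cite{BSXY24} shows that the covariance is close to $((1+\beta^2)\Id-\beta W)^{-1}$. The latter result shows that the constant $(1-\beta)^{-2}$ in Theorem~\ref{th:cov} is optimal.

\parhead{Our techniques.}
The analysis of annealing through weak Poincar\'e inequalities is due to \cite{HMRW24}. Planting comes from \cite{AC08,EMS22}. The pinning argument is the spectral independence method \cite{ALO20,CE22}, and Li \cite{Li26} also uses random pinnings of the planted model, to build a different sampler.

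The matrix $K$ originates in \cite{TAP77}. Section~\ref{sec:residual} follows the cavity expansion of \cite{DHMR26}. In particular, the identity \eqref{eq:column}, the cancellation of the rank-one term, and the Cauchy--Schwarz argument for \eqref{eq:T3} are theirs. Viewing a row of the disorder as a Brownian motion is an idea of \cite{ABSY21}. Our contraction is in the spirit of information percolation \cite{AB20,PW20}, and the notation $\prec$ is from \cite{EKY13}.

Section~\ref{sec:warmup} combines the quadratic coupling of \cite{GT02} with the planted interpolation of \cite{KM09}. Representing a magnetization by many replicas is inspired by Subag \cite{Sub24}. The scalar problem reached in Section~\ref{sec:lower} is a case of the one in \cite{Cel24,DHMR26}, and our choice of $\xi$ there specializes the multipliers of \cite{DHMR26}. As far as we know, the contraction in Section~\ref{sec:cumulants} and the use of interpolation to bound $K$ are new.

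\parhead{Organization.}
Section~\ref{sec:prelims} reduces Theorems~\ref{th:main} and~\ref{th:wpi} to Theorem~\ref{th:cov}. Section~\ref{sec:warmup} introduces the interpolation and proves the crude overlap estimate. Section~\ref{sec:cov} proves Theorem~\ref{th:cov}, except for the lower bound on $K$, which is in Section~\ref{sec:lower}. Appendix~\ref{app} proves two standard Gaussian estimates.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

\begin{itemize}
\item The norm $\|\cdot\|$ of a vector, matrix, or tensor is always the Euclidean (Frobenius) norm. We write $T[S]$ for the contraction of the last indices of $T$ against $S$, so that $\|T[S]\|\le\|T\|\|S\|$.

\item In a planted model, $\langle\cdot\rangle$ averages over independent samples (replicas) $\sigma,\sigma^1,\sigma^2,\dots$ from $\mu$. By Bayes' rule, $\mu$ is the law of $x$ given $(J,y)$. Thus, given $(J,y)$, the plant $x$ is one more replica. This is the \emph{Nishimori identity}.

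\item We write $F(h)=\log\sum_\sigma\exp(\frac12\sigma^\top J\sigma+h\cdot\sigma)$ and $\kappa_k=\nabla^kF(y)$. Thus $\kappa_1=m$ and $\kappa_2=\Sigma$.

\item A quantity is \emph{negligible} if it is $O(N^{-a})$ for every $a$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We write $X\prec Y$, or $X=\Op(Y)$, if for each $\eps>0$ we have $\|X\|\le N^\eps Y$ w.o.p. \emph{All such statements are uniform over the parameters $(n,s,t)$, and over sites and times.} We assume throughout that $N$ is large.
\end{itemize}

Every variable to which we apply $\prec$ has $L^p$ norm $O_p(N^C)$ for some $C$ independent of $p$. For such variables, $X\prec N^b$ holds if and only if $\|X\|_{L^p}=O(N^{b+\eps})$ for all $p$ and $\eps$. Hence these bounds pass to conditional expectations. Further, let $B$ be a Brownian motion and let $A_r\prec N^b$ be an adapted tensor-valued process. The Burkholder--Davis--Gundy inequality in Hilbert space and Minkowski's inequality give, for $r\le1/N$,
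\begin{equation}\label{eq:bdg}
  \int_0^rA_{r'}[\dif B_{r'}]\prec N^{b-1/2},\qquad\int_0^rA_{r'}\,\dif r'\prec N^{b-1}.
\end{equation}

\subsection{Simulated annealing}

\begin{proof}[Proof of Theorem~\ref{th:main} from Theorem~\ref{th:wpi}]
Let $\eps=N^{-2a-4}$. By a union bound, with probability at least $1-N^{-a}$ we have $\opnorm W\le3$, and every $\mu_j=\mu_{\beta_jW}$ satisfies Theorem~\ref{th:wpi} with error $\eps$. The Glauber kernel $P_j$ is an average of orthogonal projections in $L^2(\mu_j)$, so $P_j^2\preceq P_j$. Therefore
\[
  \Var[P_jf]\le\Var[f]-\mathcal E(f,f)\le\Big(1-\frac1{C_\beta N}\Big)\Var[f]+\frac{\eps}{C_\beta N}\|f\|_\infty^2 .
\]
Take $f=\dif\mu_{j-1}/\dif\mu_j$, which is at most $e^{3c}$, and iterate $M=\lceil C_\beta N\log(1/\eps)\rceil$ times. Since $P_j$ does not increase the sup norm, $\Var[P_j^Mf]\le2\eps e^{6c}$. By reversibility, $\dtv(\mu_{j-1}P_j^M,\mu_j)\le e^{3c}\sqrt\eps$. Markov kernels contract total variation, so the final error is at most $\lceil N/c\rceil e^{3c}\sqrt\eps\le N^{-a}$. The finitely many small $N\ge2$ are covered by enlarging the constant in $M$.
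\end{proof}

\subsection{Localization by pinning}

We use the following result once few spins remain.

\begin{theorem}[{\cite[Theorem 1]{EKZ22}}]\label{th:ekz}
Let $\pi(\sigma)\propto\exp(\frac12\sigma^\top A\sigma+h\cdot\sigma)$ on a hypercube, where $A$ is positive semidefinite, $\opnorm A<1$, and $h$ is arbitrary. Then $(1-\opnorm A)\Var_\pi[f]\le\sum_i\E_\pi\Var_\pi[f\mid\sigma_{-i}]$ for all $f$.
\end{theorem}

The next lemma is a standard consequence of the second moment method. Appendix~\ref{app} contains a proof.

\begin{lemma}\label{lem:transfer}
If a property of $J$ holds w.o.p.\ in the planted model $(N,s,0)$, then it holds w.o.p.\ for $J=\sqrt s\,G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:wpi} from Theorem~\ref{th:cov}]
For $S\subseteq[N]$, the probability that $\opnorm{W_{S,S}}>2\sqrt{|S|/N}+1/8$ is at most $2e^{-N/256}$. Choose a small universal $\delta>0$ and put $k_0=\lceil\delta N\rceil$. By a union bound, w.o.p.\ $\opnorm{W_{S,S}}\le1/4$ for all $S$ of size $k_0$. Put $L=(1-\beta)^{-2}+1$.

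For now fix an interaction matrix $J$, with zero-field Gibbs measure $\mu_J$. Draw $X\sim\mu_J$ and reveal its coordinates in a uniformly random order. Let $\pi_k$ be the conditional law of the hidden spins when $k$ of them remain. Put $p_k=\Pr[\Lambda(\pi_k)>L]$ and $p(J)=\sum_{k>k_0}p_k$.

Given $\pi_k$, revealing one more spin lowers the variance of $f$ on average by
\[
  \frac1k\sum_{i\text{ hidden}}\frac{\Cov_{\pi_k}(f,\sigma_i)^2}{\Var_{\pi_k}[\sigma_i]}\le\frac{\Lambda(\pi_k)}k\Var_{\pi_k}[f].
\]
The inequality holds because the correlation matrix is the Gram matrix of the standardized spins. Since variances lie in $[0,\|f\|_\infty^2]$, we get
\[
  \E\Var_{\pi_{k-1}}[f]\ge(1-L/k)\,\E\Var_{\pi_k}[f]-p_k\|f\|_\infty^2 .
\]
As $\prod_{k_0<k\le N}(1-L/k)\ge\delta^{2L}$, iterating gives
\begin{equation}\label{eq:conserve}
  \delta^{2L}\Var_{\mu_J}[f]\le\E\Var_{\pi_{k_0}}[f]+p(J)\|f\|_\infty^2 .
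\end{equation}

Now take $J=\beta'W$. Adding $\Id/4$ to an interaction matrix does not change the measure. So Theorem~\ref{th:ekz} applies to $\pi_{k_0}$ with $\opnorm A\le1/2$, and the first term on the right of \eqref{eq:conserve} is at most $2N\mathcal E(f,f)$.

It remains to bound $p(J)$. Put $s=\beta'^2/N$, and first draw $J$ from the planted model $(N,s,0)$. By the Nishimori identity we may take $X=x$. If $S$ is the hidden set, then $\pi_k$ has interaction $J_{S,S}$ and field $J_{S,S^c}x_{S^c}$. It is therefore a planted model with parameters $(k,s,(N-k)s)$. By Theorem~\ref{th:cov}, $\E p(J)$ is negligible, so $p(J)\le\delta^{2L}N^{-a}$ w.o.p. Lemma~\ref{lem:transfer} transfers this bound to $J=\beta'W$. The theorem follows with $C_\beta=2\delta^{-2L}$.
\end{proof}

\section{Warmup: Overlap concentration from a Gaussian comparison}\label{sec:warmup}

Our comparison inequality is a hybrid of Guerra's interpolation, where all blocks are singletons, and the Sudakov--Fernique inequality, where there is one block.

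\begin{lemma}\label{lem:compare}
Let $\Omega$ be a finite set partitioned into blocks, and for $w\in\R^\Omega$ put $\Phi(w)=\log\sum_{\text{blocks }S}\max_{\omega\in S}e^{w_\omega}$. Let $X,X'$ be centered Gaussian vectors in $\R^\Omega$ with
\[
  \E X_\omega X_{\omega'}-\E X'_\omega X'_{\omega'}=D(\omega,\omega')+\mathrm{const},
\]
and write $D_\omega=D(\omega,\omega)$. Suppose that $D\ge0$ everywhere, and that $D_\omega+D_{\omega'}\le2D(\omega,\omega')$ whenever $\omega,\omega'$ share a block. Then for every $\Gamma\in\R^\Omega$,
\[
  \E\,\Phi\big((X_\omega+\Gamma_\omega)_\omega\big)\le\E\,\Phi\big((X'_\omega+\Gamma_\omega+\tfrac12D_\omega)_\omega\big).
\]
\end{lemma}

\begin{proof}
It suffices to treat $\Phi_M(w)=\log\sum_S(\sum_{\omega\in S}e^{Mw_\omega})^{1/M}$ for $M\ge1$, and let $M\to\infty$. The gradient of $\Phi_M$ is a probability vector $\pi$. Its Hessian is $M\diag(\pi)-(M-1)\widetilde\pi-\pi\otimes\pi$, where $\widetilde\pi$ is the law of two draws from $\pi$ that share a block and are independent given that block. The entries of the Hessian sum to zero.

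Take $X,X'$ independent and put $w_\omega=\sqrt\tau X_\omega+\sqrt{1-\tau}X'_\omega+\Gamma_\omega+\frac{1-\tau}2D_\omega$. Gaussian integration by parts gives
\[
  \frac{\dif}{\dif\tau}\E\Phi_M(w)=\frac{M-1}4\,\E\,\E_{\widetilde\pi}\big[D_\omega+D_{\omega'}-2D(\omega,\omega')\big]-\frac12\,\E\,\E_{\pi\otimes\pi}D(\omega,\omega')\le0.\qedhere
\]
\end{proof}

Consider a planted model with $n\ge1$. Write $\lambda=ns\le\beta^2$ and $R(u,u')=u\cdot u'/n$. For $q\in[0,1]$, let $z_1\sim\mathcal N(t+\lambda q,\,t+\lambda q)$. The Nishimori identity for one spin gives $\E\tanh z_1=\E\tanh^2z_1\in[0,1]$. By the intermediate value theorem, we can fix $q$ such that
\begin{equation}\label{eq:q}
  q=\E\tanh z_1=\E\tanh^2z_1 .
\end{equation}
Define $\phi=\E\log(2\cosh z_1)+\frac\lambda4(1-q)^2-\frac\lambda2q^2$.

\begin{lemma}\label{lem:free}
We have $\E\log Z\ge n\phi$.
\end{lemma}

\begin{proof}
Write $R=R(\sigma^1,\sigma^2)$. Integration by parts and the Nishimori identity give $\partial_s\E\log Z=\frac{n^2}4(1+\E\langle R^2\rangle)$ and $\partial_t\E\log Z=\frac n2(1+\E\langle R\rangle)$. Along the path of parameters $(n,\tau s,t+(1-\tau)\lambda q)$, $0\le\tau\le1$, the derivative of $\E\log Z$ is therefore
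\[
  \frac{\lambda n}4\Big(\E\langle(R-q)^2\rangle+(1-q)^2-2q^2\Big).
\]
At $\tau=0$ we have $\E\log Z=n\E\log(2\cosh z_1)$. Drop the first term and integrate.
\end{proof}

\begin{lemma}\label{lem:overlap}
We have $\sigma^1\cdot\sigma^2-qn\prec N^{3/4}$. For each fixed $k\ge2$, both $\langle(\sigma-m)^{\otimes k}\rangle$ and $\kappa_k$ are $\Op(N^{3k/8})$.
\end{lemma}

\begin{proof}
By symmetry assume $x=\one$. Put $\eta=(1-\beta^2)/2$, $U(\sigma)=\frac n2(R(\sigma,\one)-q)^2$, and $Z'=\sum_\sigma e^{H(\sigma)+\eta U(\sigma)}$. The contribution of the plant to $\frac12\sigma^\top J\sigma$ is
\begin{equation}\label{eq:spike}
  \tfrac s2(\one\cdot\sigma)^2=\lambda U(\sigma)+\lambda q\,\one\cdot\sigma-\tfrac{\lambda n}2q^2 .
\end{equation}
Condition on $y$ and apply Lemma~\ref{lem:compare} with singleton blocks to $X_\sigma=\frac{\sqrt s}2\sigma^\top G\sigma$ and $X'_\sigma=\zeta^0\cdot\sigma$, where $\zeta^0\sim\mathcal N(0,\lambda q\,\Id)$. Here $D(\sigma,\sigma')=\frac{\lambda n}2(R(\sigma,\sigma')-q)^2$. Let $\langle\cdot\rangle_z$ denote the product measure with field $z=y+\lambda q\one+\zeta^0$. Then
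\[
  \E\log Z'\le n\phi+\E\log\big\langle e^{(\lambda+\eta)U}\big\rangle_z\le n\phi-\tfrac12\log(1-\lambda-\eta).
\]
The last step is Jensen's inequality: under $\E\langle\cdot\rangle_z$ the spins are independent signs of mean $q$, so $\sqrt n(R(\sigma,\one)-q)$ is $1$-subgaussian.

By Lemma~\ref{lem:free}, $\E\log(Z'/Z)=O(1)$. Both $\log Z$ and $\log Z'$ are $O(\sqrt N)$-Lipschitz in the underlying standard Gaussians, so $\log\langle e^{\eta U}\rangle=\log(Z'/Z)\prec\sqrt N$. Markov's inequality gives $U(\sigma)\prec\sqrt N$, and hence $\sigma\cdot x-qn\prec N^{3/4}$. The Nishimori identity turns this into the first claim.

Averaging $(\sigma^1-\sigma^3)\cdot(\sigma^2-\sigma^4)\prec N^{3/4}$ over $\sigma^3,\sigma^4$ gives $(\sigma^1-m)\cdot(\sigma^2-m)\prec N^{3/4}$. Therefore
\[
  \|\langle(\sigma-m)^{\otimes k}\rangle\|^2=\big\langle\big((\sigma^1-m)\cdot(\sigma^2-m)\big)^k\big\rangle\prec N^{3k/4}.
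\]
Finally, $\kappa_k$ is a fixed linear combination of tensor products of central moments of total order $k$, with permuted indices.
\end{proof}

\section{High-probability covariance bounds in the planted model}\label{sec:cov}

Theorem~\ref{th:cov} follows from two statements about the matrix $K$ of \eqref{eq:K}.

\begin{lemma}[The TAP Hessian inverts the covariance]\label{lem:residual}
We have $\opnorm{\Sigma K-\Id}\prec N^{-1/8}\Lambda$.
\end{lemma}

\begin{lemma}[The TAP Hessian is bounded below]\label{lem:lower}
Fix $\delta,\eps>0$ and let $n\ge\delta N$. If the vector $u$ is a measurable function of $(J,y)$, then w.o.p.\ $u^\top Ku\ge((1-\beta)^2-\eps)\,u^\top V^{-1}u$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:cov}]
Choose $u$ measurably with $\Sigma V^{-1}u=\Lambda u$ and $u^\top V^{-1}u=1$. Then $\|u\|\le1$, and $\|V^{-1}u\|\le\max_iv_i^{-1/2}\prec1$ by Lemma~\ref{lem:signs} below. By Lemma~\ref{lem:residual},
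\[
  \Lambda\,u^\top Ku=(V^{-1}u)^\top\Sigma Ku=1+\Op(N^{-1/8}\Lambda).
\]
Lemma~\ref{lem:lower} now gives $((1-\beta)^2-2\eps)\Lambda\le1$ w.o.p., for every fixed $\eps>0$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:residual}.

\subsection{Removing a site}

Fix a site $i$, and let $J_i$ be the $i$th column of $J$ with its $i$th entry set to zero. Let $F^{(i)}(h)$ be the analogue of $F(h)$ with site $i$ deleted. We regard it as a function on $\R^n$ that ignores $h_i$, so its derivatives vanish whenever an index equals $i$. Put $F^\pm(h)=F^{(i)}(h\pm J_i)$ and $\kappa_k^\pm=\nabla^kF^\pm(y)$. Summing over $\sigma_i$ gives
\begin{equation}\label{eq:cavity}
  F=\frac{F^++F^-}2+\log\cosh\alpha+\mathrm{const},\qquad\partial_iF=\tanh\alpha,\qquad\text{where }\alpha=h_i+\frac{F^+-F^-}2 .
\end{equation}
Derivatives of $\alpha$ are evaluated at $h=y$. The next lemma lets us study only the sign that agrees with the plant.

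\begin{lemma}\label{lem:signs}
We have $1/v_i\prec1$. If $A^+,A^-$ are functions of $(J,y)$ and $A^{x_i}\prec N^b$, then $A^\pm\prec N^b$.
\end{lemma}

\begin{proof}
Conditioning on the other spins shows that $v_i\ge\langle\cosh^{-2}(y_i+J_i\cdot\sigma)\rangle$. By Jensen's inequality and the Nishimori identity, $\E v_i^{-p}\le\E\cosh^{2p}(y_i+J_i\cdot x)$. This is $O_p(1)$, because $x_i(y_i+J_i\cdot x)$ is Gaussian with mean and variance $t+(n-1)s\le1$.

Given $(J,y)$, each value of $x_i$ has probability at least $v_i/4$. So for any threshold $M$, we have $\Pr[\|A^\pm\|>M]\le\Pr[v_i<1/N]+4N\Pr[\|A^{x_i}\|>M]$.
\end{proof}

On the coordinates other than $i$, we can write $x_iJ_i=Y_s$, where $Y_r-rx_{-i}$ is a standard Brownian motion independent of $(x,J_{-i,-i},y)$. For $0\le r\le s$, let $\mathcal F_r$ be generated by $J_{-i,-i}$, $y_{-i}$, and $(Y_{r'})_{r'\le r}$. The law of $x_{-i}$ given $\mathcal F_r$ is the Ising model with interaction $J_{-i,-i}$ and field $y_{-i}+Y_r$. \emph{This is again a planted model, with parameters $(n-1,s,t+r)$.} Its cumulants are
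\[
  T_k(r)=\nabla^kF^{(i)}(y+Y_r),\qquad\text{and}\qquad T_k(s)=\kappa_k^{x_i}.
\]
We abbreviate $T_k=T_k(0)$. By L\'evy's characterization, $B_r=Y_r-\int_0^rT_1(r')\,\dif r'$ is an $(\mathcal F_r)$-Brownian motion.

Since spins square to one, the Laplacian of $F^{(i)}$ is
\begin{equation}\label{eq:laplace}
  \Delta F^{(i)}=n-1-\|\nabla F^{(i)}\|^2 .
\end{equation}
It\^o's formula reads $\dif T_k(r)=T_{k+1}(r)[\dif Y_r]+\frac12T_{k+2}(r)[\Id]\,\dif r$. Differentiate \eqref{eq:laplace} $k$ times by Leibniz's rule and substitute. The two extreme terms cancel the drift of $Y$, which leaves
\begin{equation}\label{eq:ito}
  \dif T_k(r)=T_{k+1}(r)[\dif B_r]-\Gamma_k(r)\,\dif r,\qquad\|\Gamma_k(r)\|\le2^k\max_{0<l<k}\|T_{l+1}(r)\|\,\|T_{k-l+1}(r)\| ,
\end{equation}
with $\Gamma_1=0$.

\begin{lemma}[Stability]\label{lem:stable}
Let $A_1,A_2,\ldots\ge1$ be fixed powers of $N$ with $A_kA_l\le A_{k+l}$. Suppose that $\kappa_{k+1}\prec\sqrt NA_k$ for $1\le k\le j$ in all planted models. Then for $1\le k\le j$,
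\[
  T_k(r)-T_k\prec A_k,\qquad\nabla^k\alpha\prec A_k,\qquad\kappa_k-T_k\prec A_k .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:ito} and \eqref{eq:bdg}. Taking $r=s$ and using Lemma~\ref{lem:signs} gives $\kappa_k^\pm-T_k\prec A_k$, which implies the second bound. For the third, differentiate \eqref{eq:cavity}. By the chain rule, $\nabla^k\log\cosh\alpha$ is a sum of tensor products of derivatives of $\alpha$ of total order $k$, with bounded coefficients. Each such product is $\Op(A_k)$.
\end{proof}

\subsection{Sharp bounds on all cumulants}\label{sec:cumulants}

\begin{lemma}\label{lem:cumulants}
For every fixed $k\ge1$, we have $\kappa_k\prec\sqrt N$ and $\kappa_k-T_k\prec1$.
\end{lemma}

\begin{proof}
We show by induction on the integer $\nu\ge0$ that, in all planted models,
\begin{equation}\label{eq:hyp}
  \kappa_{j+1}\prec\sqrt NA_j\quad\text{for all }j\ge1,\qquad\text{where }A_j=\max\big(1,N^{(3j-\nu)/8}\big).
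\end{equation}
This suffices: for each $j$ we may take $\nu=3j$, and then apply Lemma~\ref{lem:stable} with $A_k\equiv1$. Note that $A_kA_l\le A_{k+l}$, and that the case $\nu=0$ follows from Lemma~\ref{lem:overlap}.

Assume \eqref{eq:hyp} for $\nu$, and let $A'_j$ be the sequence for $\nu+1$. We prove $\kappa_{j+1}\prec\sqrt NA'_j$ by a second induction on $j$. Put $X=\|\kappa_{j+1}\|$ and $X_r=\|T_{j+1}(r)\|$. We start with three estimates:
\begin{align}
  |X-X_0|+|X_r-X_0|&\prec A_{j+1}\le\sqrt NA'_j,\label{eq:c1}\\
  \kappa_{j+1}[e_i]=\nabla^j\tanh\alpha&=\tfrac{v_i}2(\kappa_j^+-\kappa_j^-)+\Op(A'_j),\label{eq:c2}\\
  \kappa_j^{x_i}-T_j&=\int_0^sT_{j+1}(r)[\dif B_r]+\Op(A'_j).\label{eq:c3}
\end{align}
The first is Lemma~\ref{lem:stable} for the sequence $A$. In the second, the omitted terms are $v_ie_i$ if $j=1$, and products of derivatives of $\alpha$ of orders below $j$ otherwise. Lemma~\ref{lem:stable} for $A'$ bounds these, by the second induction. The third is \eqref{eq:ito}, since $\Gamma_j$ involves only cumulants of order at most $j$.

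The key inequality is that a variance is at most the mean square distance to any fixed point. Given $(J,y)$, the tensors $\kappa_j^\pm$ and $T_j$ are fixed, and $x_i$ is a sign of variance $v_i$. Hence
\begin{equation}\label{eq:key}
  \big\|\tfrac{v_i}2(\kappa_j^+-\kappa_j^-)\big\|^2\le\tfrac{v_i}4\|\kappa_j^+-\kappa_j^-\|^2\le\E\big[\|\kappa_j^{x_i}-T_j\|^2\,\big|\,J,y\big].
\end{equation}

We use this on the upper tail of $X$. Fix $\eps>0$ and put $U=N^{1/2+2\eps}A'_j$. For integers $\ell\ge0$, let $\tau_\ell$ be the supremum of $\|X\one\{X>2\ell U\}\|_{L^2}$ over all planted models. For $\ell\ge1$, consider the events
\[
  \mathcal A=\{X>2\ell U\},\qquad\mathcal A_0=\{X_0>(2\ell-1)U\}.
\]
The first is determined by $(J,y)$, and the second lies in $\mathcal F_0$. By \eqref{eq:c1}, w.o.p.\ $\mathcal A$ implies $\mathcal A_0$, and $\mathcal A_0$ implies $X_r>2(\ell-1)U$. Up to negligible additive errors, uniform in $\ell$, we obtain from \eqref{eq:c2}, \eqref{eq:key}, \eqref{eq:c3}, and It\^o's isometry that
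\begin{align*}
  \big\|\kappa_{j+1}[e_i]\,\one_{\mathcal A}\big\|_{L^2}
  &\le\Big\|\one_{\mathcal A_0}\int_0^sT_{j+1}(r)[\dif B_r]\Big\|_{L^2}+N^\eps A'_j\Pr[\mathcal A]^{1/2}\\
  &=\Big(\int_0^s\E[X_r^2\one_{\mathcal A_0}]\,\dif r\Big)^{1/2}+N^\eps A'_j\Pr[\mathcal A]^{1/2}\\
  &\le\sqrt s\,\tau_{\ell-1}+N^{-1/2-\eps}\tau_\ell .
\end{align*}
The last line also uses $U\Pr[\mathcal A]^{1/2}\le\tau_\ell$. Since $X^2=\sum_i\|\kappa_{j+1}[e_i]\|^2$ and $\sqrt{ns}\le\beta$, it follows that
\[
  \tau_\ell\le\beta\,\tau_{\ell-1}+N^{-\eps}\tau_\ell+\text{negligible}.
\]
Now $\tau_0$ is polynomially bounded and $\beta<1$, so $\tau_\ell$ is negligible for $\ell=\lceil\log^2N\rceil$. Thus $X\le2\lceil\log^2N\rceil U$ w.o.p. As $\eps$ was arbitrary, $X\prec\sqrt NA'_j$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:residual}}\label{sec:residual}

We expand each column of $\Sigma K$ in powers of $J_i$. The first lemma below bounds the remainder of such an expansion. The second is a routine Gaussian moment estimate for its terms, proved in Appendix~\ref{app}.

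\begin{lemma}\label{lem:taylor}
For fixed $k,\ell\ge1$,
\[
  \kappa_k^\pm=\sum_{0\le j<\ell}\frac{(\pm1)^j}{j!}T_{k+j}[J_i^{\otimes j}]+\Op\big(N^{(1-\lceil\ell/2\rceil)/2}\big).
\]
\end{lemma}

\begin{proof}
Let $\Rem_{k,\ell}(r)=T_k(r)-\sum_{0\le j<\ell}\frac1{j!}T_{k+j}[Y_r^{\otimes j}]$. For $\ell\in\{-1,0\}$ the sum is empty, and $\Rem_{k,\ell}(r)\prec\sqrt N$ by Lemma~\ref{lem:cumulants}. For $\ell\ge1$ the remainder starts at zero, and It\^o's formula gives
\[
  \dif\Rem_{k,\ell}=\Rem_{k+1,\ell-1}[\dif B_r+T_1(r)\,\dif r]+\tfrac12\Rem_{k+2,\ell-2}[\Id]\,\dif r .
\]
Both $\|T_1(r)\|$ and $\|\Id\|$ are at most $\sqrt N$. So by \eqref{eq:bdg}, integrating any of these terms gains a factor $N^{-1/2}$ over the bound on its remainder. Induction on $\ell$ gives $\Rem_{k,\ell}(r)\prec N^{(1-\lceil\ell/2\rceil)/2}$. Take $r=s$ and apply Lemma~\ref{lem:signs}.
\end{proof}

\begin{lemma}\label{lem:gauss}
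Let $T$ be a symmetric tensor that is a function of $(J_{-i,-i},y_{-i})$ and vanishes whenever an index equals $i$. Then for fixed $\ell$,
\[
  T[J_i^{\otimes\ell}]\prec N^{-\ell/2}\max_{0\le j\le\ell/2}\|T[\Id^{\otimes j}]\|,\qquad T[J_iJ_i^\top-s\Id]\prec N^{-1}\|T\| .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:residual}]
We freely use $T_k\prec\sqrt N$, $\kappa_k-T_k\prec1$, and $J_i\prec1$. In particular, $\opnorm{T_2}\prec\min(\Lambda,\sqrt N)$.

\emph{Step 1: contractions of cumulants.}
Let $\widetilde\sigma$ be a centered sample from the model without site $i$, and let $M$ be a symmetric matrix with $\|M\|=1$. Then $T_3[u\otimes M]=\Cov(u\cdot\widetilde\sigma,\widetilde\sigma^\top M\widetilde\sigma)$, and
\[
  \Var[\widetilde\sigma^\top M\widetilde\sigma]=T_4[M\otimes M]+2\Tr(MT_2MT_2)\le\|T_4\|+2\opnorm{T_2}^2\prec\sqrt N\Lambda .
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:T3}
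  \sup_{\|u\|=1}\|T_3[u]\|\prec N^{1/4}\Lambda .
\end{equation}
Differentiating \eqref{eq:laplace} gives $T_3[\Id]=-2T_2T_1$, and then
\begin{align*}
  T_4[\Id]&=-2T_2^2-2T_3[T_1]\prec N^{3/4}\Lambda,\\
  T_5[\Id^{\otimes2}]&=-2T_4[\Id]\,T_1-4T_3[T_2]-2T_2\,T_3[\Id]\prec N^{5/4}\Lambda .
\end{align*}
For all other traces we use the trivial bound $T_k[\Id^{\otimes j}]\prec N^{(j+1)/2}$. Lemma~\ref{lem:gauss} now gives
\begin{equation}\label{eq:terms}
  T_4[J_i^{\otimes2}]\prec N^{-1/4}\Lambda,\qquad T_4[J_i^{\otimes3}],\ T_5[J_i^{\otimes4}],\ T_6[J_i^{\otimes5}]\prec N^{-3/4}\Lambda .
\end{equation}

\emph{Step 2: one column.}
Put $d=\frac12(\kappa_1^+-\kappa_1^-)$ and $\overline\Sigma=\frac{1+m_i}2\kappa_2^++\frac{1-m_i}2\kappa_2^-$. Differentiating \eqref{eq:cavity} twice gives $\Sigma=\overline\Sigma+v_i(e_i+d)(e_i+d)^\top$. In particular $\Sigma e_i=v_i(e_i+d)$, and so
\begin{equation}\label{eq:column}
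  (\Sigma K-\Id)e_i=(d-\overline\Sigma J_i)-2sm_i\Sigma m+\chi_i\Sigma e_i,\qquad\chi_i=s\Tr\Sigma-d\cdot J_i-J_{ii}.
\end{equation}
We treat the three terms in order. Lemma~\ref{lem:taylor} with $\ell=5$ and \eqref{eq:terms} give
\[
  d-\overline\Sigma J_i=-m_iT_3[J_iJ_i^\top]+\Op(N^{-3/4}\Lambda).
\]
For the other two terms, Lemma~\ref{lem:taylor} with $\ell=1$ and $\ell=3$ gives $d\prec1$ and
\[
  d=T_2J_i+\Op(N^{-1/2}),\qquad\overline\Sigma-T_2=m_iT_3[J_i]+\Op(N^{-1/4}\Lambda).
\]
By Lemma~\ref{lem:gauss} and \eqref{eq:T3}, we have $(T_2T_1)\cdot J_i\prec\Lambda$ and $T_3[T_1]J_i\prec N^{1/4}\Lambda$. Hence
\[
  \Sigma m-T_2T_1=\Sigma(m-T_1)+(\overline\Sigma-T_2)T_1+v_i(d\cdot T_1)(e_i+d)\prec N^{1/4}\Lambda .
\]
Thus $-2sm_i\Sigma m=m_iT_3[s\Id]+\Op(N^{-3/4}\Lambda)$. Finally,
\[
  \chi_i=s\Tr(\Sigma-T_2)-T_2[J_iJ_i^\top-s\Id]+\Op(N^{-1/2})\prec N^{-1/2}.
\]

\emph{Step 3: assembling the columns.}
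We now display the deleted site, and put $\psi_i=T_3^{(i)}[J_iJ_i^\top-s\Id]$. Let $\Psi$ be the matrix with columns $\psi_i$. Step 2 shows that
\[
  \Sigma K-\Id=-\Psi\diag(m_i)+\Sigma\diag(\chi_i)+\Op(N^{-1/4}\Lambda),
\]
where the error is in Frobenius norm. The middle term has operator norm $\Op(N^{-1/2}\Lambda)$. It remains to bound $\opnorm\Psi$, which we do by showing that its columns are nearly orthogonal.

Lemma~\ref{lem:gauss} gives $\psi_i\prec N^{-1/2}$. For $j\ne i$, let $T_3^{(i,j)}$ be the third cumulant with both sites deleted, and put $\psi'_j=T_3^{(i,j)}[J_jJ_j^\top-s\Id]$. Lemma~\ref{lem:cumulants}, applied to the model without $j$, gives $T_3^{(j)}-T_3^{(i,j)}\prec1$. So $\psi_j-\psi'_j\prec N^{-1}$ by Lemma~\ref{lem:gauss}. The vector $\psi'_j$ is a function of $(J_{-i,-i},y_{-i})$, so Lemma~\ref{lem:gauss} and \eqref{eq:T3} yield
\[
  \psi_i\cdot\psi'_j\prec N^{-1}\|T_3^{(i)}[\psi'_j]\|\prec N^{-5/4}\Lambda .
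\]
Thus $\Psi^\top\Psi$ has diagonal entries $\Op(N^{-1})$ and off-diagonal entries $\Op(N^{-5/4}\Lambda)$. Summing along rows gives $\opnorm\Psi^2\prec N^{-1/4}\Lambda$. Since $\Lambda\ge1$, the lemma follows.
\end{proof}

\section{Lower bounds for the TAP Hessian}\label{sec:lower}

We now prove Lemma~\ref{lem:lower}, using only Section~\ref{sec:warmup}. The plan is to add a small multiple of the quadratic form to the Hamiltonian of $b$ replicas. If the form were too large, it would raise the free energy by more than Lemma~\ref{lem:compare} allows.

Let $n\ge\delta N$. Fix an integer $b\ge1$ and a constant $\theta>0$. For $|\rho|\le\sqrt q$, let $\Omega_\rho$ be the set of tuples $\omega=(\sigma^1,\dots,\sigma^b,u,\widehat m)$ with $\sigma^k\in\{\pm1\}^n$, $\|u\|^2=n$, and $\widehat m\in(-1,1)^n$, such that
\begin{equation}\label{eq:constraints}
  |R(\sigma^k,\sigma^l)-q|\le N^{-1/10},\qquad|R(\sigma^k,u)-\rho|\le N^{-1/10},\qquad\|\widehat m-\overline\sigma\|^2\le\frac{2n}b
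\end{equation}
for all distinct $k,l\in\{0,\dots,b\}$. Here $\sigma^0=x$ and $\overline\sigma=\frac1b\sum_{k=1}^b\sigma^k$. Partition $\Omega_\rho$ into blocks according to $(\sigma^1,\dots,\sigma^b)$, and define
\begin{gather*}
  Q_\rho(u,\widehat m)=u^\top Ju+2\lambda n\rho^2-\beta\sum_i\frac{u_i^2}{1-\widehat m_i^2},\\
  Z_\rho=\sum_{\text{blocks }S}\ \sup_{\omega\in S}\ \exp\Big(\sum_{k=1}^bH(\sigma^k)+\frac\theta2Q_\rho(u,\widehat m)\Big).
\end{gather*}

\begin{lemma}\label{lem:replicas}
For every $\eps>0$ there are $b$ and $\theta$, depending only on $\beta$ and $\eps$, such that whenever $\Omega_\rho$ is nonempty,
\[
  \E\log Z_\rho\le bn\phi+\frac{\theta n}2\Big(\frac{\lambda(1-q)}\beta+\eps\Big).
\]
\end{lemma}

\begin{proof}
By symmetry assume $x=\one$. Constants $C$ below depend only on $\beta$, and sums over replicas run from $1$ to $b$.

\emph{Step 1: comparison.}
Let $(\zeta_i^0,\zeta_i)$, $i\le n$, be independent centered Gaussian pairs with covariance $\lambda\left(\begin{smallmatrix}q&\rho\\\rho&1\end{smallmatrix}\right)$. We compare the part of the exponent that involves $G$ with a linear process:
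\[
  X_\omega=\frac{\sqrt s}2\Big(\sum_k(\sigma^k)^\top G\sigma^k+\theta\,u^\top Gu\Big),\qquad X'_\omega=\sum_k\zeta^0\cdot\sigma^k+\theta\,\zeta\cdot u .
\]
Their covariances differ by a constant plus
\begin{multline*}
  D(\omega,\omega')=\frac{\lambda n}2\Big[\sum_{k,l}\big(R(\sigma^k,\sigma'^l)-q\big)^2+\theta\sum_k\big(R(\sigma^k,u')-\rho\big)^2\\
  +\theta\sum_k\big(R(\sigma'^k,u)-\rho\big)^2+\theta^2\big(R(u,u')-1\big)^2\Big]\ge0 .
\end{multline*}
Within a block, $D_\omega+D_{\omega'}-2D(\omega,\omega')=-\lambda n\theta^2(R(u,u')-1)^2\le0$. So Lemma~\ref{lem:compare} applies, conditionally on $y$, to every finite subset of $\Omega_\rho$. By monotone convergence along a countable dense subset, it applies to $\Omega_\rho$.

By \eqref{eq:constraints}, $\frac12D_\omega=\frac{b\lambda n}4(1-q)^2+o(n)$. Likewise, the first term of \eqref{eq:spike} is $o(n)$ for each replica, and $s(\one\cdot u)^2=\lambda n\rho^2+o(n)$. With $z=y+\lambda q\one+\zeta^0$ as before, we get
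\begin{equation}\label{eq:linear}
  \E\log Z_\rho\le bn\phi+o(n)+\E\log\Big\langle\sup_{u,\widehat m}e^{\theta Q'/2}\Big\rangle_z,\qquad Q'=2\zeta\cdot u+3\lambda n\rho^2-\beta\sum_i\frac{u_i^2}{1-\widehat m_i^2}.
\end{equation}
The supremum is over the block of $(\sigma^1,\dots,\sigma^b)$, and is zero if there is no such block.

\emph{Step 2: removing the supremum.}
Put $\xi_i=\zeta_i+\lambda\rho(1+\overline\sigma_i)$. By \eqref{eq:constraints}, $\xi\cdot u=\zeta\cdot u+2\lambda n\rho^2+o(n)$. Maximizing over each $u_i$ separately gives
\[
  Q'\le\frac1\beta\sum_i(1-\widehat m_i^2)\xi_i^2-\lambda n\rho^2+o(n).
\]
By Cauchy--Schwarz, replacing $\widehat m$ by $\overline\sigma$ costs at most $\frac2\beta\sqrt{2n/b}\,(\sum_i(|\zeta_i|+2)^4)^{1/2}$. This bound does not depend on $\omega$, and its mean is at most $Cn/\sqrt b$. No dependence on $(u,\widehat m)$ now remains, and we may drop the constraints on the replicas.

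Under $\E\langle\cdot\rangle_z$, the variables $(1-\overline\sigma_i^2)\xi_i^2$ are i.i.d.\ and lie between $0$ and $(|\zeta_i|+2)^2$. For $\theta\le\theta_0(\beta)$, Jensen's inequality and a second-order expansion of their moment generating function bound the last term of \eqref{eq:linear} by
\[
  \frac{\theta n}2\Big(\frac1\beta\,\E\big\langle(1-\overline\sigma_1^2)\xi_1^2\big\rangle_z-\lambda\rho^2+C\theta+\frac C{\sqrt b}+o(1)\Big).
\]

\emph{Step 3: the scalar computation.}
Put $\mathsf m=\tanh z_1$ and $\mathsf v=1-\mathsf m^2$. Since $\langle(\overline\sigma_1-\mathsf m)^2\rangle_z\le1/b$, we may replace $\overline\sigma_1$ by $\mathsf m$ at a further cost $C/\sqrt b$. The pair $(z_1,\zeta_1)$ is Gaussian with $\Cov(z_1,\zeta_1)=\lambda\rho$. Writing primes for derivatives in $z_1$, we have $\mathsf v''=\mathsf v(6\mathsf m^2-2)$ and $(\mathsf v(1+\mathsf m))'=\mathsf v(1-2\mathsf m-3\mathsf m^2)$. Integration by parts gives
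\begin{align*}
  \E\big[\mathsf v\,(\zeta_1+\lambda\rho(1+\mathsf m))^2\big]
  &=\lambda\E\mathsf v+\lambda^2\rho^2\,\E\big[\mathsf v''+2(\mathsf v(1+\mathsf m))'+\mathsf v(1+\mathsf m)^2\big]\\
  &=\lambda(1-q)+\lambda^2\rho^2\,\E\big[\mathsf v(1-\mathsf m)^2\big].
\end{align*}
By \eqref{eq:q}, the last expectation is at most $\E(1-\mathsf m)^2=1-q\le1$. Since $\lambda^2/\beta\le\lambda$, the terms in $\rho^2$ have a nonpositive sum. Take $\theta$ small and $b$ large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We may assume $\|u\|^2=n$. Take $b,\theta$ from Lemma~\ref{lem:replicas}, and let $\rho$ range over a $1/N$-net of $[-\sqrt q,\sqrt q]$ of size $O(N)$. Given $x$, the variables $\log Z_\rho$ and $\log Z$ are $O_b(\sqrt n)$-Lipschitz in the underlying standard Gaussians. By Lemmas~\ref{lem:free} and~\ref{lem:replicas}, w.o.p.\ every $\rho$ in the net satisfies
\begin{equation}\label{eq:upper}
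  \log\frac{Z_\rho}{Z^b}\le\frac{\theta n}2\Big(\frac{\lambda(1-q)}\beta+2\eps\Big).
\end{equation}

We now check that typical replicas satisfy \eqref{eq:constraints} with $\widehat m=m$. By Lemma~\ref{lem:overlap}, $R(\sigma^1,\sigma^2)$ and its average $\|m\|^2/n$ are $q+\Op(N^{-1/4})$. Hence $R(m,u)$ is within $\Op(N^{-1/8})$ of the nearest point $\rho$ of the net. For even $k$, the same lemma gives
\[
  \langle(u\cdot(\sigma-m))^k\rangle\le n^{k/2}\|\langle(\sigma-m)^{\otimes k}\rangle\|\prec N^{7k/8},
\]
so $R(\sigma,u)=\rho+\Op(N^{-1/8})$. By the Nishimori identity, these statements also hold with $x$ in place of a replica. Finally, $\langle\|m-\overline\sigma\|^2\rangle\le n/b$, so the last constraint holds with $\mu^{\otimes b}$-probability at least $1/2$.

Thus, w.o.p., the tuple $(\sigma^1,\dots,\sigma^b,u,m)$ lies in $\Omega_\rho$ with $\mu^{\otimes b}$-probability at least $1/3$. Then $Z_\rho\ge\frac13Z^be^{\theta Q_\rho(u,m)/2}$, and \eqref{eq:upper} gives $Q_\rho(u,m)\le n(\lambda(1-q)/\beta+3\eps)$.

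We also have $s\Tr\Sigma=\lambda(1-q)+o(1)$ and $s(m\cdot u)^2=\lambda n\rho^2+o(n)$ w.o.p. Using $\lambda\le\beta^2$, we conclude that
\begin{align*}
  u^\top Ku&=(1-\beta)\,u^\top V^{-1}u-Q_\rho(u,m)+\lambda(1-q)n+o(n)\\
  &\ge(1-\beta)\,u^\top V^{-1}u-\big(\beta(1-\beta)+4\eps\big)n .
\end{align*}
Since $n\le u^\top V^{-1}u$, the lemma follows on rescaling $\eps$.
\end{proof}

\appendix

\section{Two standard Gaussian estimates}\label{app}

The first proof is Talagrand's argument for the lower tail of the partition function \cite[Section 11.2]{Tal11}.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $\Pr_0$ and $\E_0$ refer to $J=\sqrt s\,G$. The planted law of $J$ has density $\mathcal L=Z/\E_0Z$ with respect to this law. So for any event $\mathcal A$,
\[
  {\Pr}_0[\mathcal A]\le{\Pr}_0[\mathcal L<1/N]+N\Pr[\mathcal A].
\]
We show that the first term is negligible. The function $\log\mathcal L$ is convex in the standard Gaussians defining $G$, and $\|\nabla\log\mathcal L\|^2=\frac s2\langle(\sigma^1\cdot\sigma^2)^2\rangle$. If $S$ is a sum of $N$ independent uniform signs, then
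\[
  \E_0\big[\mathcal L^2(1+\|\nabla\log\mathcal L\|^2)\big]=\E\big[(1+\tfrac s2S^2)e^{sS^2/2}\big]=O_\beta(1),
\]
because $sN\le\beta^2<1$. By the Paley--Zygmund and Markov inequalities, there is $C=C(\beta)$ such that the set $\mathcal G=\{\mathcal L\ge1/2,\ \|\nabla\log\mathcal L\|\le C\}$ has probability at least $1/C$. By convexity, $\log\mathcal L\ge-\log2-C\operatorname{dist}(\cdot,\mathcal G)$ everywhere. Gaussian concentration then gives $\Pr_0[\mathcal L<1/N]\le e^{-\Omega(\log^2N)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
We may assume $s>0$. Condition on $(x,J_{-i,-i},y)$ and discard coordinate $i$. Then $T$ is fixed and $J_i\sim\mathcal N(sx_ix_{-i},s\Id)$. The density of this law with respect to $\mathcal N(0,s\Id)$ has second moment $e^{s(n-1)}\le e$. By Cauchy--Schwarz, it suffices to treat $J_i=\sqrt s\,w$ with $w$ standard Gaussian.

Expand $w^{\otimes\ell}$ in the Hermite tensors $\mathrm{He}_k(w)$. This writes $T[w^{\otimes\ell}]$ as a fixed linear combination of the terms $T[\Id^{\otimes j}][\mathrm{He}_{\ell-2j}(w)]$. For a symmetric tensor $S$, we have $\E\|S[\mathrm{He}_k(w)]\|^2=k!\,\|S\|^2$. Since $\mathrm{He}_2(w)=ww^\top-\Id$ and $s\le1/N$, both claimed bounds hold in $L^2$ up to constants. Gaussian hypercontractivity extends them to every $L^p$, and Markov's inequality finishes the proof.
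\end{proof}

\end{document}
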